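# An exact linear reduction for Fabry–Pérot resonances of high-contrast resonator systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the scattering resonances of finitely many high-contrast resonators near a nonzero interior Neumann frequency. Ammari, Li, Liu, Shao and Uhlmann proved that these resonances and their eigenmodes are approximated by the eigenvalues and eigenvectors of a frequency-dependent capacitance matrix. We give a short proof of their theorem. One Green identity and one Neumann series bring the boundary integral system to a triangular form that is linear in the frequency. The resonance shifts are then exactly the eigenvalues of a matrix that is analytic in the contrasts and equals the capacitance matrix up to second order. Their number, their asymptotics and the eigenmode estimates follow by linear algebra.

**Contents.** 1. Introduction. 2. The scattering resonance problem. 3. Capacitance matrix approximation. 4. Degenerate frequencies and periodic systems. 5. Concluding remarks.

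## 1. Introduction

An inclusion that is much lighter than its surroundings traps acoustic waves for a long time, and arrays of such resonators are used to guide and localize waves. At low frequencies, the resonances of an array are governed by its capacitance matrix [1]. Further resonances, of Fabry–Pérot type, lie near the nonzero Neumann frequencies of the resonators. Li and Sini [11] obtained their asymptotics for a single resonator by combining the Lippmann–Schwinger equation with a variational argument. One-dimensional chains are treated in [3].

General finite systems were studied by Ammari, Li, Liu, Shao and Uhlmann. Their main result [4, Theorem 3.12] reduces the resonance problem near a Neumann frequency $\omega_0$ to a matrix equation whose leading term is a *frequency-dependent capacitance matrix* $\mathcal C$. Their proof first finds the order and the residue of the pole of the inverse limiting operator. From the resulting Laurent identities it builds a Grushin problem, whose effective matrix is nonlinear in the frequency. It then locates the zeros of the determinant by three applications of the matrix Rouché theorem. A later paper [5] proves resolvent convergence for infinite systems, in the self-adjoint case where the reference frequency lies in a gap of the exterior spectrum.

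Our aim is a simpler proof of the theorem of [4]. We show that the boundary integral operator $\mathcal A$ can be multiplied by an invertible analytic operator $\mathcal U$ so that

$$
\mathcal U(\omega,\boldsymbol\delta)\,\mathcal A(\omega,\boldsymbol\delta)=
\begin{pmatrix}(\omega-\omega_0)I_m-\mathsf M(\boldsymbol\delta)&0\\-W(\boldsymbol\delta)&I\end{pmatrix},
\qquad \mathsf M=\mathcal C+O(\delta^2),\quad W=O(\delta). \tag{1.1}
$$

Here $\boldsymbol\delta$ is the vector of contrasts and $\delta$ is its size. The blocks $\mathsf M$ and $W$ do not depend on the frequency. Thus there are $m$ resonances because an $m\times m$ matrix has $m$ eigenvalues, and the resonant densities can be read from the second row. The factor $\mathcal U$ solves a linear equation and is given by a Neumann series. No Laurent expansion of an inverse, Grushin problem or Rouché argument for nonlinear pencils is needed, and no result of [4] is used.

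The method comes from complex analysis. Identity (1.1) is an operator form of the Weierstrass preparation theorem, and our proof adapts the classical Neumann series proof of Weierstrass division [10]. Preparation theorems for matrix functions are due to Dencker [7], and linear factors of operator functions are studied in [12]. The scalar preparation theorem was applied to defective acoustic resonances in [13]. The contribution here is to apply the division directly to the high-contrast system, where it replaces both the reduction and the counting of zeros.

The paper is organized as follows. Section 2 states the problem. Section 3 proves (1.1), the theorem of [4], and its corollary on eigenmodes. Section 4, which is not needed for that proof, removes the nondegeneracy assumptions and treats the regular periodic case.

## 2. The scattering resonance problem

We keep the setting of [4]. Let $D_1,\dots,D_N\subset\mathbb R^3$ be bounded connected smooth domains with disjoint closures. Put $D=\bigcup_jD_j$, and suppose that $\mathbb R^3\setminus\overline D$ is connected. The wave speeds are $v>0$ outside $D$ and $v_j>0$ in $D_j$, and we write $k=\omega/v$ and $k_j=\omega/v_j$. The contrasts form a vector $\boldsymbol\delta=(\delta_1,\dots,\delta_N)\in\mathbb C^N$. We set $\delta=\max_j|\delta_j|$, and let $\delta_{\partial D}$ be the function equal to $\delta_j$ on $\partial D_j$.

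A resonance is a frequency $\omega$ at which there is a nonzero outgoing solution of

$$
\begin{cases}
\Delta u+k^2u=0\ \text{ in }\mathbb R^3\setminus\overline D,\qquad \Delta u+k_j^2u=0\ \text{ in }D_j,\\
u|_+=u|_-,\qquad \partial_\nu u|_-=\delta_{\partial D}\,\partial_\nu u|_+\quad\text{on }\partial D.
\end{cases}\tag{2.1}
$$

The normal $\nu$ points out of $D$, and $+$ and $-$ denote exterior and interior limits.

Let $\mathcal S^k$ be the single-layer potential on $\partial D$ with kernel $-e^{\mathrm ik|x-y|}/(4\pi|x-y|)$, and let $\mathcal K^{k,*}$ be the associated Neumann–Poincaré operator. We use the following standard facts [2].

- The operator $\mathcal S^k$ is bounded from $L^2(\partial D)$ to $H^1(\partial D)$ and to $H^1_{\rm loc}(\mathbb R^3)$.
- The operator $\mathcal K^{k,*}$ is compact on $L^2(\partial D)$.
- Both are analytic in $k$, and $\partial_\nu\mathcal S^k[\phi]|_\pm=(\pm\frac12I+\mathcal K^{k,*})[\phi]$.

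Define $\widetilde{\mathcal S}^\omega[\psi]=\mathcal S^{k_j}[\psi]$ on $\overline{D_j}$ and $\widetilde{\mathcal K}^{\omega,*}[\psi]=\mathcal K^{k_j,*}[\psi]$ on $\partial D_j$. By the jump relations, the field

$$
u=\widetilde{\mathcal S}^\omega[\psi]\ \text{ in }D,\qquad u=\mathcal S^k[\phi]\ \text{ in }\mathbb R^3\setminus\overline D \tag{2.2}
$$

solves (2.1) if and only if $X=(\psi,\phi)$ lies in the kernel of

$$
\mathcal A(\omega,\boldsymbol\delta)=
\underbrace{\begin{pmatrix}\widetilde{\mathcal S}^\omega&-\mathcal S^k\\-\frac12I+\widetilde{\mathcal K}^{\omega,*}&0\end{pmatrix}}_{\mathcal A_0(\omega)}
+\underbrace{\begin{pmatrix}0&0\\0&-\delta_{\partial D}(\frac12I+\mathcal K^{k,*})\end{pmatrix}}_{\mathcal L(\omega,\boldsymbol\delta)} .
$$

This operator maps $\mathscr X=L^2(\partial D)\times L^2(\partial D)$ to $\mathscr Y=H^1(\partial D)\times L^2(\partial D)$. It is analytic in $\omega$, and $\mathcal L$ is linear in $\boldsymbol\delta$.

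A *characteristic value* is a frequency at which the kernel is nontrivial. Its *algebraic multiplicity* is the sum of the exponents in the local Smith form [9]. It is therefore unchanged by invertible analytic factors. For $\operatorname{diag}(\mathsf F(\omega),I)$, with $\mathsf F$ a square matrix, it is the order of the zero of $\det\mathsf F$.

## 3. Capacitance matrix approximation

Throughout this section we make the assumptions of [4], which we need only at the point $\omega_0$.

**Assumption.** The number $\omega_0\ne0$ is a characteristic value of $\mathcal A_0$. The operators $\mathcal S^{\omega_0/v}$ and $\widetilde{\mathcal S}^{\omega_0}$ are invertible from $L^2(\partial D)$ to $H^1(\partial D)$. For each $j$, the number $\omega_0^2/v_j^2$ is not a Dirichlet eigenvalue of $-\Delta$ in $D_j$.

### 3.1. The limiting operator

For each $j$, choose a real $L^2(D_j)$-orthonormal basis of the solutions of

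$$
\Delta u+\frac{\omega_0^2}{v_j^2}u=0\ \text{ in }D_j,\qquad \partial_\nu u=0\ \text{ on }\partial D_j .
$$

This basis may be empty. Extend its elements by zero to the other resonators, and list all the resulting functions as $u_1,\dots,u_m$. Let $D_{j(\alpha)}$ be the resonator that carries $u_\alpha$, and put

$$
g_\alpha=u_\alpha|_{\partial D},\qquad
\Psi_\alpha=(\psi_\alpha,\phi_\alpha)=\bigl((\widetilde{\mathcal S}^{\omega_0})^{-1}g_\alpha,\ (\mathcal S^{\omega_0/v})^{-1}g_\alpha\bigr),\qquad
V_\alpha=\mathcal S^{\omega_0/v}[\phi_\alpha].
$$

Thus $V_\alpha$ is the outgoing exterior field with boundary value $g_\alpha$.

**Definition 3.1** ([4])**.** The frequency-dependent capacitance matrix $\mathcal C=\mathcal C(\omega_0,\boldsymbol\delta)$ has the entries

$$
\mathcal C_{\alpha\beta}=-\frac{v_{j(\alpha)}^2}{2\omega_0}\int_{\partial D}\delta_{\partial D}\,g_\alpha\,\partial_\nu V_\beta|_+\,\mathrm d\sigma,\qquad 1\le\alpha,\beta\le m. \tag{3.1}
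$$

As in [4], define $\iota:\mathbb C^m\to\mathscr X$ and $\gamma:\mathscr Y\to\mathbb C^m$ by

$$
\iota a=\sum_\alpha a_\alpha\Psi_\alpha,\qquad
\bigl(\gamma(f,h)\bigr)_\alpha=\frac{v_{j(\alpha)}^2}{2\omega_0}\int_{\partial D}g_\alpha h\,\mathrm d\sigma .
$$

The next lemma contains all that we need from the differential equation. A prime denotes $\partial_\omega$.

**Lemma 3.2.** *The operator $\mathcal A_0(\omega_0)$ is Fredholm of index zero, and $\iota$ is an isomorphism onto its kernel. Moreover,*

$$
\gamma\mathcal A_0(\omega_0)=0,\qquad \gamma\mathcal A_0'(\omega_0)\iota=-I_m,\qquad \gamma\mathcal L(\omega_0,\boldsymbol\delta)\iota=\mathcal C. \tag{3.2}
$$

*Proof.* Deleting the compact term $\widetilde{\mathcal K}^{\omega_0,*}$ from $\mathcal A_0(\omega_0)$ leaves a triangular system. It is invertible because $\mathcal S^{\omega_0/v}$ is. This gives the Fredholm property.

Uniqueness for the interior Dirichlet problem gives $\widetilde{\mathcal S}^{\omega_0}[\psi_\alpha]=u_\alpha$ in $D$. Hence the $\Psi_\alpha$ are linearly independent and lie in the kernel. Conversely, let $(\psi,\phi)$ lie in the kernel. By the second row, $\widetilde{\mathcal S}^{\omega_0}[\psi]$ has zero interior normal derivative, so it equals some $\sum a_\alpha u_\alpha$ in $D$. By the first row, both single layers have trace $\sum a_\alpha g_\alpha$. Therefore $(\psi,\phi)=\iota a$.

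Now take any $\omega$ and any $X=(\psi,\phi)$, and put $w=\widetilde{\mathcal S}^\omega[\psi]$ and $j=j(\alpha)$. Since $\partial_\nu u_\alpha=0$, Green's identity gives

$$
\bigl(\gamma\mathcal A_0(\omega)X\bigr)_\alpha
=\frac{v_j^2}{2\omega_0}\int_{D_j}(u_\alpha\Delta w-w\Delta u_\alpha)\,\mathrm dx
=\frac{\omega_0^2-\omega^2}{2\omega_0}\int_Du_\alpha w\,\mathrm dx. \tag{3.3}
$$

Setting $\omega=\omega_0$ gives the first identity in (3.2). For $X=\Psi_\beta$, the derivative of (3.3) at $\omega_0$ is $-\int_Du_\alpha u_\beta\,\mathrm dx$, which gives the second. The third is (3.1), because $\mathcal L(\omega_0,\boldsymbol\delta)\Psi_\beta=(0,-\delta_{\partial D}\partial_\nu V_\beta|_+)$. ∎

In particular $m\ge1$, and so $\omega_0$ is real.

### 3.2. Division by a linear pencil

Let $P$ be the orthogonal projection of $\mathscr X$ onto $\ker\mathcal A_0(\omega_0)$. Put $Q=I-P$ and $\mathscr X_\perp=Q\mathscr X$. We identify $\mathscr X$ with $\mathbb C^m\times\mathscr X_\perp$ through

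$$
X=\iota a+X^\perp,\qquad a\in\mathbb C^m,\quad X^\perp\in\mathscr X_\perp. \tag{3.4}
$$

**Proposition 3.3.** *There are $r,\delta_0>0$ and analytic functions*

$$
\mathcal U(\omega,\boldsymbol\delta):\mathscr Y\to\mathscr X,\qquad \mathsf M(\boldsymbol\delta)\in\mathbb C^{m\times m},\qquad W(\boldsymbol\delta):\mathbb C^m\to\mathscr X_\perp,
$$

*defined for $|\omega-\omega_0|<r$ and $\delta<\delta_0$, such that $\mathcal U$ is invertible and (1.1) holds.*

*Proof.* Write $z=\omega-\omega_0$. For an analytic function $\Phi(\omega)$ whose values are bounded operators defined on $\mathscr X$, set

$$
(\tau\Phi)(\omega)=\frac{\Phi(\omega)-\Phi(\omega_0)}{z}\,P+\Phi(\omega)\,Q .
$$

This is the quotient in a division with constant remainder:

$$
\Phi(\omega)=(\tau\Phi)(\omega)\,(zP+Q)+\Phi(\omega_0)P. \tag{3.5}
$$

By the maximum principle, $\|\tau\Phi\|_\infty\le(1+2/r)\|\Phi\|_\infty$ on any disk $|z|<r$. We shall find $\mathcal U$ with $\tau(\mathcal U\mathcal A)=I$.

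*Step 1: the quotient $E=\tau\mathcal A_0$ is invertible near $\omega_0$.* The operator $E(\omega_0)=\mathcal A_0(\omega_0)+\mathcal A_0'(\omega_0)P$ is a finite-rank perturbation of $\mathcal A_0(\omega_0)$, so it has index zero. By (3.2),

$$
\iota\gamma E(\omega_0)=-P. \tag{3.6}
$$

If $E(\omega_0)X=0$, then $PX=0$ by (3.6). Hence $\mathcal A_0(\omega_0)X=0$, and so $X=PX=0$. Thus $E(\omega_0)$ is invertible. Fix $r>0$ such that $E$ is invertible for $|z|\le r$.

*Step 2: construction of $\mathcal U$.* Let $\mathscr B$ be the Banach space of bounded analytic functions on $|z|<r$ with values in the bounded operators from $\mathscr Y$ to $\mathscr X$. Since $\mathcal A_0(\omega_0)P=0$, we have $\tau(\mathcal U\mathcal A_0)=\mathcal UE$ for every $\mathcal U\in\mathscr B$. The equation $\tau(\mathcal U\mathcal A)=I$ therefore reads

$$
\mathcal U=E^{-1}+T_{\boldsymbol\delta}\,\mathcal U,\qquad T_{\boldsymbol\delta}\,\mathcal U:=-\tau(\mathcal U\mathcal L)\,E^{-1}.
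$$

The operator $T_{\boldsymbol\delta}$ on $\mathscr B$ depends linearly on $\boldsymbol\delta$ and has norm $O(\delta)$. For small $\delta$, the equation is solved by the uniformly convergent series

$$
\mathcal U=\sum_{n\ge0}T_{\boldsymbol\delta}^{\,n}(E^{-1})=E^{-1}+O(\delta). \tag{3.7}
$$

Its terms are polynomials in $\boldsymbol\delta$ with coefficients in $\mathscr B$. Hence $\mathcal U$ is jointly analytic, and it is invertible for small $\delta$.

*Step 3: the remainder.* Apply (3.5) to $\Phi=\mathcal U\mathcal A$, and use $\mathcal A_0(\omega_0)P=0$ again:

$$
\mathcal U\mathcal A=zP+Q+\mathcal U(\omega_0,\boldsymbol\delta)\,\mathcal L(\omega_0,\boldsymbol\delta)\,P .
$$

In the coordinates (3.4), this is the matrix identity in (1.1), with $\mathsf M$ and $W$ defined by

$$
\iota\mathsf M=-P\,\mathcal U(\omega_0,\boldsymbol\delta)\mathcal L(\omega_0,\boldsymbol\delta)\iota,\qquad
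W=-Q\,\mathcal U(\omega_0,\boldsymbol\delta)\mathcal L(\omega_0,\boldsymbol\delta)\iota .
$$

Both are analytic and $O(\delta)$. Finally, (3.6) and (3.7) give $-P\,\mathcal U(\omega_0,\boldsymbol\delta)=\iota\gamma+O(\delta)$. By (3.2),

$$
\mathsf M=\gamma\mathcal L(\omega_0,\boldsymbol\delta)\iota+O(\delta^2)=\mathcal C+O(\delta^2).\qquad ∎
$$

### 3.3. Resonant frequencies and eigenmodes

We now prove [4, Theorem 3.12]. Part (i) is stronger than the original statement, in which $\mathsf F$ has a remainder $O(|\omega-\omega_0|^2+\delta|\omega-\omega_0|+\delta^2)$. Parts (i)–(iii) are uniform over all complex contrast vectors. In part (iv), as in [4], the normalized matrix $\mathcal C/\delta$ is held fixed as $\delta\to0$. This is the case when the direction $\boldsymbol\delta/\delta$ is fixed.

**Theorem 3.4.** *There are $r,R,\delta_0>0$, with $R\delta_0<r$, such that the following statements hold for $0<\delta<\delta_0$.*

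*(i) The $m\times m$ matrix*

$$
\mathsf F(\omega,\boldsymbol\delta):=(\omega-\omega_0)I_m-\mathsf M(\boldsymbol\delta)=(\omega-\omega_0)I_m-\mathcal C+O(\delta^2)
$$

*is jointly analytic near $(\omega_0,0)$. In the disk $|\omega-\omega_0|<r$, the characteristic values of $\mathcal A(\cdot,\boldsymbol\delta)$ are the zeros of $\det\mathsf F(\cdot,\boldsymbol\delta)$, with the same algebraic multiplicities. This also holds for $\boldsymbol\delta=0$.*

*(ii) That disk contains exactly $m$ characteristic values, counted with algebraic multiplicity. All of them satisfy $|\omega-\omega_0|<R\delta$.*

*(iii) Let $\omega$ be one of them, and let $X=\iota a+X^\perp$ be a nonzero element of $\ker\mathcal A(\omega,\boldsymbol\delta)$. Then $a\ne0$, and*

$$
X^\perp=O(\delta\|a\|_2),\qquad \bigl((\omega-\omega_0)I_m-\mathcal C\bigr)a=O(\delta^2\|a\|_2).
$$

*(iv) Let $\lambda$ be an eigenvalue of $\mathcal C$ of algebraic multiplicity $p$, whose largest Jordan block has size $q$. As $\delta\to0$, exactly $p$ characteristic values, counted with algebraic multiplicity, satisfy*

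$$
\omega=\omega_0+\lambda+O(\delta^{1+1/q}). \tag{3.8}
$$

*In particular, the error is $O(\delta^2)$ when $\lambda$ is semisimple.*

*Proof.* (i) The right side of (1.1) equals $\begin{pmatrix}\mathsf F&0\\0&I\end{pmatrix}\begin{pmatrix}I_m&0\\-W&I\end{pmatrix}$. The last factor and $\mathcal U$ are analytic and invertible, so $\mathcal A$ and $\operatorname{diag}(\mathsf F,I)$ have the same characteristic values and multiplicities.

(ii) The matrix $\mathsf M$ has $m$ eigenvalues, each of modulus at most $\|\mathsf M\|=O(\delta)$. Choose $R$ with $\|\mathsf M\|<R\delta$, and decrease $\delta_0$ so that $R\delta_0<r$.

(iii) By (1.1), the equation $\mathcal AX=0$ is equivalent to

$$
\mathsf Ma=(\omega-\omega_0)a,\qquad X^\perp=Wa. \tag{3.9}
$$

So $a=0$ would force $X=0$. The two estimates follow from $W=O(\delta)$ and $\mathsf M-\mathcal C=O(\delta^2)$.

(iv) This is the usual argument of Bauer–Fike type [6]. Put $B=\mathcal C/\delta$ and $\mu=\lambda/\delta$, so that $\|\mathsf M/\delta-B\|\le c_1\delta$ for a constant $c_1>0$. By the Jordan form of $B$, there are $\rho,c_2>0$ such that $\zeta I_m-B$ is invertible and

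$$
\|(\zeta I_m-B)^{-1}\|\le c_2|\zeta-\mu|^{-q}\qquad\text{for }0<|\zeta-\mu|\le\rho. \tag{3.10}
$$

Take $\delta$ so small that $\varepsilon:=(c_1c_2\delta)^{1/q}<\rho$. In the annulus $\varepsilon<|\zeta-\mu|\le\rho$ we have

$$
\|(\zeta I_m-B)^{-1}\|\,\|\mathsf M/\delta-B\|<1 .
$$

Hence none of the matrices $B+t(\mathsf M/\delta-B)$, $0\le t\le1$, has an eigenvalue there. Eigenvalues depend continuously on $t$. Therefore $\mathsf M/\delta$, like $B$, has exactly $p$ eigenvalues in $|\zeta-\mu|\le\rho$, and they lie in $|\zeta-\mu|\le\varepsilon$. Multiplying by $\delta$ and using (i) gives (3.8). ∎

The description of the eigenmodes in [4, Corollary 3.13] follows. Let $e_\alpha\in H^1_{\rm loc}(\mathbb R^3)$ be equal to $u_\alpha$ in $D$ and to $V_\alpha$ outside $D$.

**Corollary 3.5.** *In Theorem 3.4(iii), normalize $\|a\|_2=1$, and let $u$ be the field (2.2). Then*

$$
u=\sum_\alpha a_\alpha e_\alpha+O(\delta)\quad\text{in }H^1_{\rm loc}(\mathbb R^3).
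$$

*If $\omega$ satisfies (3.8), there is $a^{(0)}\in\ker(\mathcal C-\lambda I_m)$ such that*

$$
a=a^{(0)}+O(\delta^{1/q}),\qquad u=\sum_\alpha a^{(0)}_\alpha e_\alpha+O(\delta^{1/q})\quad\text{in }H^1_{\rm loc}(\mathbb R^3).
$$

*If this kernel is one-dimensional, then, after a choice of the phase of $X$, one may take $a^{(0)}$ to be a fixed unit eigenvector.*

*Proof.* The linear map $X\mapsto u$ in (2.2) is analytic in $\omega$, and at $\omega_0$ it sends $\Psi_\alpha$ to $e_\alpha$. Since $X=\iota a+O(\delta)$ and $\omega=\omega_0+O(\delta)$, the first estimate holds in $H^1$ inside $D$ and locally in $H^1$ outside. The traces match on $\partial D$, so it holds in $H^1_{\rm loc}(\mathbb R^3)$.

By part (iii) and (3.8), $(B-\mu I_m)a=O(\delta^{1/q})$. The fixed matrix $B-\mu I_m$ is bounded below on the orthogonal complement of its kernel. So we can take $a^{(0)}$ to be the orthogonal projection of $a$ onto that kernel. The last assertion follows from $\|a^{(0)}\|_2=1+O(\delta^{1/q})$. ∎

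**Remark 3.6.** The constant in (3.8) depends on the direction $\boldsymbol\delta/\delta$ only through $\rho$ and $c_2$. Part (iv) is thus uniform over any family of directions for which (3.10) is uniform. Also, the layer potentials were used only for $\omega$ near $\omega_0\ne0$. The proof is therefore the same in two dimensions, with the Hankel kernel.

## 4. Degenerate frequencies and periodic systems

The assumption of Section 3 can fail for simple shapes. The spherical Bessel functions satisfy $j_0'=-j_1$, so every nonzero radial Neumann eigenvalue of a ball is also a Dirichlet eigenvalue. Our argument covers such frequencies if we replace the integral equation by the interior variational formulation used in [5, 8].

Let $\omega_0\neq0$ be real with $m\ge1$. Let $\Lambda^\omega:H^{1/2}(\partial D)\to H^{-1/2}(\partial D)$ be any operator family that is analytic near $\omega_0$. With bilinear pairings, define $\mathcal T(\omega,\boldsymbol\delta):H^1(D)\to H^1(D)'$ by

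$$
\langle\mathcal T(\omega,\boldsymbol\delta)u,w\rangle=\sum_j\int_{D_j}(\nabla u\cdot\nabla w-k_j^2uw)\,\mathrm dx-\langle\delta_{\partial D}\Lambda^\omega u,w\rangle_{\partial D}.
$$

**Proposition 4.1.** *Theorem 3.4 holds for $\mathcal T$ without the assumption of Section 3. Here $\mathscr X=H^1(D)$, $\iota a=\sum a_\alpha u_\alpha$, and $\partial_\nu V_\beta|_+$ is replaced by $\Lambda^{\omega_0}g_\beta$ in (3.1).*

*Proof.* Proposition 3.3 and Theorem 3.4 use only analyticity, linearity of the perturbation in $\boldsymbol\delta$, and Lemma 3.2. It suffices to check that lemma for $\mathcal T_0=\mathcal T(\cdot,0)$, with $(\gamma f)_\alpha=v_{j(\alpha)}^2\langle f,u_\alpha\rangle/(2\omega_0)$.

The operator $\mathcal T_0(\omega_0)$ is a compact perturbation of a coercive operator, and its kernel is spanned by the $u_\alpha$. The weak equation for $u_\alpha$ gives

$$
(\gamma\mathcal T_0(\omega)u)_\alpha=\frac{\omega_0^2-\omega^2}{2\omega_0}\int_Du_\alpha u\,\mathrm dx .
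$$

As before, this yields the first two identities in (3.2). The third is the definition of $\mathcal C$. ∎

The outgoing exterior Dirichlet-to-Neumann map is analytic near every nonzero real frequency [14, Chapter 9]. For this choice of $\Lambda^\omega$, the kernel of $\mathcal T$ consists of the restrictions to $D$ of the solutions of (2.1). The capacitance matrix approximation therefore holds at every nonzero Neumann frequency.

For a periodic array with equal positive contrasts and equal interior speeds, take $\Lambda^\omega$ to be the quasiperiodic exterior Dirichlet-to-Neumann map. If $\omega_0^2/v^2$ is not a quasiperiodic exterior Dirichlet eigenvalue, this map is analytic near $\omega_0$, and it is Hermitian at $\omega_0$ by Green's identity. Then $\mathcal C$ is Hermitian and $q=1$. This recovers the expansion of the Bloch frequencies with error $O(\delta^2)$ in [4, Theorem 4.3].

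## 5. Concluding remarks

The resonance shifts near a Neumann frequency are exactly the eigenvalues of the matrix $\mathsf M(\boldsymbol\delta)$. The capacitance matrix is the first term of its convergent power series, and (3.7) generates the others. This gives two further facts. By (3.9) and Theorem 3.4(i), a resonance is defective precisely when the corresponding eigenvalue of $\mathsf M$ is. Also, the sum of the $m$ shifts is the analytic function $\operatorname{tr}\mathsf M=\operatorname{tr}\mathcal C+O(\delta^2)$, even where individual resonances branch.

We have not considered the other results of [4], such as the high-frequency bounds, the singular periodic regimes, the bandgaps and the Dirac cones. Our constants depend on $\omega_0$, and their growth as $\omega_0\to\infty$ remains to be estimated.

## References

[1] H. Ammari, B. Davies and E. O. Hiltunen. Functional analytic methods for discrete approximations of subwavelength resonator systems. *Pure Appl. Anal.*, 6(3):873–939, 2024.

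[2] H. Ammari, H. Kang and H. Lee. *Layer Potential Techniques in Spectral Analysis*. Math. Surveys Monogr. 153, AMS, 2009.

[3] H. Ammari, B. Li, P. Liu and Y. Shao. Frequency-dependent capacitance matrix formulation for Fabry–Pérot resonances. Part I: One-dimensional finite systems. arXiv:2604.01159, 2026.

[4] H. Ammari, B. Li, P. Liu, Y. Shao and A. Uhlmann. Frequency-dependent capacitance matrix formulation for Fabry–Pérot resonances in two- and three-dimensional systems. arXiv:2605.27572, 2026.

[5] H. Ammari, B. Li, B. Miao, J. Qiu and L. Vrabac. Waveguiding in systems of high-contrast resonators: Theory and fast computations. arXiv:2608.26906, 2026.

[6] F. L. Bauer and C. T. Fike. Norms and exclusion theorems. *Numer. Math.*, 2:137–141, 1960.

[7] N. Dencker. Preparation theorems for matrix valued functions. *Ann. Inst. Fourier*, 43(3):865–892, 1993.

[8] F. Feppon and H. Ammari. Subwavelength resonant acoustic scattering in fast time-modulated media. *J. Math. Pures Appl.*, 187:233–293, 2024.

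[9] I. C. Gohberg and E. I. Sigal. An operator generalization of the logarithmic residue theorem and the theorem of Rouché. *Math. USSR-Sb.*, 13(4):603–625, 1971.

[10] H. Grauert and R. Remmert. *Coherent Analytic Sheaves*. Springer, 1984.

[11] L. Li and M. Sini. High contrast transmission and Fabry–Pérot-type resonances. arXiv:2510.19096, 2025.

[12] A. S. Markus. *Introduction to the Spectral Theory of Polynomial Operator Pencils*. Transl. Math. Monogr. 71, AMS, 1988.

[13] K. Matsushima and T. Yamada. Exceptional points and defective resonances in an acoustic scattering system with sound-hard obstacles. arXiv:2506.19229, 2025.

[14] M. E. Taylor. *Partial Differential Equations II*. Springer, second edition, 2011.
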